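# Optic axes of an anisotropic Haldane antiferromagnet in strong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Haldane chain with biaxial anisotropy the gap closes at a critical field and reopens in a Néel phase, as observed in NDMAP. We show that this scenario cannot hold for all field orientations, however strong the anisotropy. For the microscopic $S=1$ Hamiltonian we prove that the gapped phase with transverse Néel order is cut by a connected set of fields extending from zero to arbitrarily high field. We also prove that the gap must close between the two types of order seen in NDMAP, and we obtain an exact oblique saturation field with a soft mode that is at least quadratic. The two standard continuum theories are then treated for arbitrary orientation. The critical surface of the Ginzburg–Landau model is a Fresnel surface with four conical points. In the Majorana model the gap reopens everywhere except on four arcs of a hyperbola, which carry a massless Dirac fermion. Bosonization identifies such arcs as Luttinger liquids that require no axial symmetry.

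## I. Introduction

A magnetic field closes the Haldane gap [1] of an $S=1$ antiferromagnetic chain. If the chain is symmetric under rotations about the field, the magnetized state is a Luttinger liquid. Otherwise one expects an Ising transition, followed by Néel order and a new gap [2,3].

Zheludev *et al.* [4] observed this reopening in NDMAP even for a field along the chains, the geometry closest to axial symmetry. They described the spectra for two orientations with a Ginzburg–Landau model [4,5]. They attributed the absence of a Luttinger liquid to the fact that no orientation of this material is axially symmetric.

Essler and Affleck [6] carried the continuum theories much further, mainly for a field along the hard axis. A second transition was found near 14 T [7] and has been interpreted as a reorientation of the ordered moment [8]. Recent proofs of the Haldane gap [9] concern zero uniform field and are not used here.

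The purpose of this paper is to determine what happens as the orientation is varied. We find that a biaxial chain, like a biaxial crystal in optics, always has special directions along which its transverse response is isotropic. There a gap above a ground-state doublet cannot coexist with transverse Néel order. Theorems 1–4 concern the lattice Hamiltonian and involve no approximation or fitted parameter. Theorem 5 is exact within the free Majorana theory. The stability of the Luttinger liquid against magnon interactions is derived by bosonization and is not claimed as a theorem.

Several ingredients are known. We use the sum rule of Horsch and von der Linden [10] and quasi-adiabatic continuation [11]. Singular lines in phase diagrams, including lines around which two ordered states are exchanged, are discussed in general terms in Ref. [12]. Dutta and Sen [13] found a gapless line without continuous symmetry in the $S=\frac12$ XYZ chain. Exact product ground states in oblique fields are known for exchange anisotropy [14,15]. To our knowledge the results below have not been obtained before.

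Section II defines the model, and Sec. III contains the lattice theorems. Section IV treats the continuum theories and applies them to NDMAP. Section V summarizes what is proved and what remains open.

## II. The model

### A. Hamiltonian and anisotropy axes

We consider spins $S=1$ on a ring of even length $N\ge4$:

$$
\mathcal H=\sum_j\Big[J\,\mathbf S_j\cdot\mathbf S_{j+1}+\sum_\mu D_\mu (S_j^\mu)^2-\mathbf h\cdot\mathbf S_j\Big].\tag{1}
$$

Here $J>0$, $D_x<D_y<D_z$, and $\mathbf h=g\mu_B\mathbf H$. We write $d=D_z-D_x$. The staggered moment along a unit vector $\mathbf e$ is $L_e=\sum_j(-1)^j\,\mathbf e\cdot\mathbf S_j$.

Let $E_0\le E_1\le E_2\le\dots$ be the levels, counted with multiplicity. In a Néel phase the two lowest levels merge as $N\to\infty$, so the reopened gap is

$$
\delta_N=E_2-E_0 .
$$

We shall repeatedly use a construction from crystal optics [16]. Let $X$ be a diagonal tensor whose middle eigenvalue is $X_y$. Its *optic axes* are

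$$
\mathbf n_\pm=(\pm\sin\gamma,\,0,\,\cos\gamma),\qquad \sin^2\gamma=\frac{X_y-X_x}{X_z-X_x},\tag{2}
$$

and $X=X_y+\frac12(X_z-X_x)(\mathbf n_+\mathbf n_-^T+\mathbf n_-\mathbf n_+^T)$. Suppose a direction $\mathbf n$ makes angles $\vartheta_\pm$ with $\mathbf n_\pm$. Projecting $\mathbf n_\pm$ onto the plane normal to $\mathbf n$, one finds that the restriction of $X$ to that plane has eigenvalues

$$
\tfrac12(X_x+X_z)-\tfrac12(X_z-X_x)\cos(\vartheta_+\pm\vartheta_-).\tag{3}
$$

They differ by $|X_z-X_x|\sin\vartheta_+\sin\vartheta_-$.

### B. Symmetries and a sum rule

The one-site translation $T$ commutes with $\mathcal H$ and reverses every $L_e$. If $\mathbf h$ lies in the $(x,z)$ plane, $\mathcal H$ is a real matrix in the $S^z$ basis. In that basis $L_x$ and $L_z$ are real, while $L_y$ is imaginary.

Every normalized ground state $\psi$ obeys the sum rule [10]

$$
\langle\psi|L_e(\mathcal H-E_0)L_e|\psi\rangle=\tfrac12\langle\psi|[L_e,[\mathcal H,L_e]]|\psi\rangle\le\Lambda N,\qquad
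\Lambda=2\sqrt2J+d+\tfrac12|\mathbf h|.\tag{4}
$$

To obtain $\Lambda$, note that the double commutator multiplies the part of $\mathbf S_j\cdot\mathbf S_{j+1}$ transverse to $\mathbf e$ by $-4$, and that this part has norm $\sqrt2$. The single-ion term has norm $d/2$ after subtraction of a constant, so its double commutator has norm at most $2d$. That of the Zeeman term is at most $|\mathbf h|$.

Suppose $\delta_N>0$. Choose orthonormal common eigenvectors $\psi_0,\psi_1$ of $\mathcal H$ and $T$ with energies $E_0,E_1$. Let $P$ project onto their span, which contains all ground states, and put $Q=1-P$. Since $\mathcal H-E_0\ge\delta_NQ$, Eq. (4) gives for every ground state

$$
\|QL_e\psi\|^2\le\eta,\qquad \eta=\Lambda N/\delta_N.\tag{5}
$$

An operator that is odd under $T$ has no diagonal elements in $\psi_0,\psi_1$. With $\ell_e=\langle\psi_1|L_e|\psi_0\rangle$ we therefore have

$$
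\tfrac12\{PL_eP,PL_{e'}P\}=\mathrm{Re}(\bar\ell_e\ell_{e'})\,P.\tag{6}
$$

In particular, every pure or mixed ground state satisfies

$$
|\ell_e|^2\le\langle L_e^2\rangle\le|\ell_e|^2+\eta.\tag{7}
$$

A doublet thus has room for only one large component of the staggered moment. The following lemma makes this precise.

**Lemma.** *Let $\mathbf e\perp\mathbf e'$ be unit vectors. Suppose some density matrix $\rho$ on the ground space satisfies $\mathrm{Tr}\,\rho\{L_e,L_{e'}\}=0$ and $\mathrm{Tr}\,\rho L_e^2\le\mathrm{Tr}\,\rho L_{e'}^2$. Then every ground state satisfies*

$$
\delta_N\Big(\frac{\langle L_e^2\rangle}{N}-\frac12\Big)\le4\Lambda.\tag{8}
$$

*Proof.* We may assume $\delta_N>0$. By Eq. (6), the first hypothesis reads

$$
\mathrm{Re}(\bar\ell_e\ell_{e'})+\mathrm{Re}\,\mathrm{Tr}\,\rho L_eQL_{e'}=0 .
$$

Equation (5) and the Schwarz inequality then give $|\mathrm{Re}(\bar\ell_e\ell_{e'})|\le\eta$. Next,

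$$
\tfrac1{2i}\langle\psi_0|[L_e,L_{e'}]|\psi_0\rangle=\mathrm{Im}(\bar\ell_e\ell_{e'})+\mathrm{Im}\langle\psi_0|L_eQL_{e'}|\psi_0\rangle .
$$

The commutator is $i$ times a component of the total spin and has norm $N$. Hence $|\mathrm{Im}(\bar\ell_e\ell_{e'})|\le\eta+N/2$.

Put $\sigma=\mathrm{Tr}\,\rho L_e^2$. By Eq. (7) and the second hypothesis, both $|\ell_e|^2$ and $|\ell_{e'}|^2$ are at least $\sigma-\eta$. Therefore

$$
\sigma-\eta\le|\ell_e\ell_{e'}|\le2\eta+N/2 .
$$

Using Eq. (7) again, any ground state has $\langle L_e^2\rangle\le\sigma+\eta\le4\eta+N/2$. ∎

## III. Exact results for the spin chain

### A. Direction of the ordered moment

**Theorem 1.** *Let $\mathbf h$ lie along a principal axis, and label the other two axes 1 and 2 so that $D_1<D_2$. Then $\langle L_1^2\rangle\ge\langle L_2^2\rangle$ at every temperature, and Eq. (8) holds for $L_2$.*

*Proof.* Quantize along the field axis and rotate every odd spin by $\pi$ about it, as in Marshall's sign rule [17]. The off-diagonal part of $\mathcal H$ becomes

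$$
-\frac J2\sum_j(S_j^+S_{j+1}^-+\text{h.c.})-\frac{D_2-D_1}{4}\sum_j\big[(S_j^+)^2+\text{h.c.}\big].
$$

Its matrix elements are nonpositive, so those of $e^{-\beta\mathcal H}$ are nonnegative. The operator $L_1^2-L_2^2$ becomes $\frac12[(\sum_jS_j^+)^2+\text{h.c.}]$, whose elements are also nonnegative. This proves the first claim.

In this basis $\mathcal H$ and $L_1$ are real and $L_2$ is imaginary, so $\langle\{L_1,L_2\}\rangle=0$. The Lemma now applies to the $\beta\to\infty$ limit of the Gibbs state. ∎

Transverse order in a gapped phase is therefore along $x$ for $\mathbf h\parallel z$, and along $y$ for $\mathbf h\parallel x$. The opposite prediction of the Mitra–Halperin model [18] was rejected in Ref. [4] on experimental grounds. Theorem 1 excludes it for all couplings.

### B. Fields at which gap and order cannot coexist

Let $\mathcal S_N(\mathbf h)$ be the largest value of $\langle L_e^2\rangle/N$ over all ground states and all $\mathbf e\perp\mathbf h$. This is the transverse staggered structure factor.

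We say that a field belongs to the *gapped Néel phase* if there are constants $\delta,m>0$ such that $\delta_N\ge\delta$ and $\mathcal S_N\ge m^2N$ throughout a neighborhood of it, for all large $N$. This is the high-field phase of Refs. [2–6]. In it the product $\delta_N\mathcal S_N$ grows at least linearly with $N$.

In the first quadrant of the $(x,z)$ plane we write $\mathbf h=r(\sin\theta,0,\cos\theta)$ and work in the strip $r\ge0$, $0\le\theta\le\pi/2$. The transverse plane is then defined at $r=0$ as well.

**Theorem 2.** *For all $J>0$ and $D_x<D_y<D_z$ the following hold.*

*(a) For every $N$, each continuous path in the strip from $\theta=0$ to $\theta=\pi/2$ contains a field at which*

$$
\delta_N\big(\mathcal S_N-\tfrac12\big)\le4\Lambda.\tag{9}
$$

*(b) For every $r_0>0$, the complement of the gapped Néel phase in the strip contains a connected set joining $r=0$ to $r=r_0$.*

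*(c) Replace the anisotropy by any translation-invariant interaction of finite range, with no point symmetry assumed. Then every sphere $|\mathbf h|=r>0$ contains a field satisfying Eq. (9), with a different $N$-independent constant $\Lambda$.*

*Proof.* (a) Let $\mathbf u=(\cos\theta,0,-\sin\theta)$, so that $\mathbf u$ and $\mathbf y$ span the transverse plane. In the Gibbs state $\rho_\beta$, reality gives $\langle\{L_u,L_y\}\rangle=0$. The function

$$
F_\beta=\langle L_u^2\rangle-\langle L_y^2\rangle
$$

is continuous along the path. By Theorem 1 it is nonnegative at $\theta=0$ and nonpositive at $\theta=\pi/2$. It therefore vanishes at some point, where the transverse staggered correlations are exactly isotropic.

Let $\beta\to\infty$ along a sequence for which these points and their Gibbs states converge. Since $\mathrm{Tr}\,\rho_\beta\mathcal H-E_0\le\beta^{-1}N\ln3$, the limit is a ground-state density matrix at the limiting field. It is still isotropic. The Lemma thus applies to every transverse $\mathbf e$, which gives Eq. (9).

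(b) Suppose a path from $\theta=0$ to $\theta=\pi/2$ lay in the gapped Néel phase. By compactness, one choice of $\delta$ and $m$ would serve along the whole path for all large $N$. This contradicts (a).

The complement of that phase in the rectangle $[0,r_0]\times[0,\pi/2]$ is therefore a closed set that meets every path between two opposite sides. By the crossing lemma of plane topology, such a set contains a connected subset joining the other two sides.

(c) Equation (4) still holds with some $\Lambda$, and the Lemma uses only translation symmetry. Restrict the real symmetric tensor $\mathrm{Tr}\,\rho_\beta\{L_\mu,L_\nu\}$ to the tangent planes of the sphere. If its two eigenvalues were distinct everywhere, the eigenvector of the larger one would define a continuous tangent line field. No such field exists on a sphere. There is therefore an isotropic point, and we finish as in (a). ∎

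By symmetry, the set in (b) occurs in all four quadrants. At the fields given by (a), a divergent structure factor forces $\delta_N\to0$. True long-range order would force $\delta_N=O(1/N)$.

### C. Closing of the gap between two ordered states

Theorem 2 leaves open the possibility that the order fades while $\delta_N$ stays finite. This cannot happen on a path with ordered end points.

**Theorem 3.** *Let $\mathbf h(s)$, $0\le s\le1$, be a smooth path in the $(x,z)$ plane. Let $\mathbf u$ be a unit vector in that plane and $m>0$. Suppose that for all large $N$ some ground state at $s=0$ has $\langle L_u^2\rangle\ge m^2N^2$, and some ground state at $s=1$ has $\langle L_y^2\rangle\ge m^2N^2$. Then*

$$
\lim_{N\to\infty}\ \min_s\,\delta_N(\mathbf h(s))=0.\tag{10}
$$

We use the spectral flow theorem [11] in the following form. Let $\mathcal H(s)$ be a smooth family of finite-range Hamiltonians whose local terms and their derivatives are bounded uniformly in $N$. Suppose the two lowest levels stay separated from the others by an $N$-independent gap. Then their projector is $P(s)=U(s)P(0)U(s)^\dagger$, where

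$$
U'=iYU,\qquad U(0)=1,\qquad Y(s)=\int dt\,W(t)\,e^{it\mathcal H}\,\mathcal H'\,e^{-it\mathcal H},
$$

and $W$ is real, odd and integrable. Conjugation by $U$ maps a single-site operator to one whose tails decay in norm faster than any power of the distance, uniformly in $N$ and $s$.

*Proof.* Suppose instead that $\delta_N\ge\delta>0$ on the whole path for infinitely many $N$. By Eq. (7), $|\ell_u|\ge mN/2$ at $s=0$ and $|\ell_y|\ge mN/2$ at $s=1$ when $N$ is large. Equation (4) then gives $E_1-E_0=O(1/N)$ at $s=0$.

Let $[0,s_1]$ be the largest initial interval on which $E_1-E_0\le\delta/2$. There $E_2-E_1\ge\delta/2$, so the spectral flow exists. It commutes with $T$. Since $\mathcal H$ is real and $W$ is odd, $Y$ is imaginary and $U$ is real.

Consequently $\tilde L(s)=UL_uU^\dagger$ is real and odd under $T$. Summing the rapidly decaying tails of its $N$ terms gives

$$
\|[\tilde L,[\mathcal H,\tilde L]]\|\le CN,\qquad\|[\tilde L,L_y]\|\le CN,\tag{11}
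$$

with $C$ independent of $N$ and $s$. The element $\tilde\ell=\langle\psi_1|\tilde L|\psi_0\rangle$ satisfies

$$
|\tilde\ell|=\|P(s)\tilde L(s)P(s)\|=\|P(0)L_uP(0)\|\ge mN/2 .
$$

The sum rule for $\tilde L$ gives $(E_1-E_0)|\tilde\ell|^2\le CN/2$. Thus $E_1-E_0=O(1/N)$ on all of $[0,s_1]$, and continuity of the levels implies $s_1=1$ for large $N$.

At $s=1$ we have $\mathrm{Tr}(P\tilde LPL_y)=2\,\mathrm{Re}(\bar{\tilde\ell}\ell_y)$. The left side is imaginary, because $P$ and $\tilde L$ are real and $L_y$ is imaginary. Both sides therefore vanish. The commutator identity in the proof of the Lemma now gives

$$
\tfrac14m^2N^2\le|\mathrm{Im}(\bar{\tilde\ell}\ell_y)|\le\tfrac12\|[\tilde L,L_y]\|+\|Q\tilde L\psi_0\|\,\|QL_y\psi_0\| .
$$

By Eq. (11) and the sum rules for $\tilde L$ and $L_y$, the right side is $O(N)$. This is a contradiction. ∎

Theorems 1 and 3 have a simple joint consequence. If the gap reopens with transverse order both for $\mathbf h\parallel z$ and for $\mathbf h\parallel x$, it closes on every smooth path joining these fields in the $(x,z)$ plane.

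### D. An exact saturation point

Now let $\mathbf n_\pm$ and $\gamma$ refer to the tensor $D$, and define

$$
\kappa=d\cos2\gamma=D_x+D_z-2D_y,\qquad R=\sqrt{J^2+J\kappa+d^2/4}.
$$

Predominantly easy-plane anisotropy of any strength has $\kappa>0$.

**Theorem 4.** *Let $\kappa\ge-4J/3$, and consider the line*

$$
\mathbf h=t\,\mathbf n_++\tfrac d2\,\mathbf n_-,\qquad t_s=3J+R.\tag{12}
$$

*The product state fully polarized along $\mathbf n_+$ is a ground state if and only if $t\ge t_s$. For $t>t_s$ it is unique, with a gap of at least $t-t_s$. At $t=t_s$ there is, for every allowed momentum $q\neq0$, a state of excitation energy at most $2J(1+\cos q)$. In particular,*

$$
E_1=E_0,\qquad\delta_N\le4\pi^2J/N^2.\tag{13}
$$

Analogous lines are known for a single biaxial spin [19] and for exchange anisotropy [15]. The point here is the exact threshold for the Hamiltonian (1), which does not conserve the number of magnons.

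*Proof.* Quantize along $\boldsymbol\zeta=\mathbf n_+$ and let $\boldsymbol\xi=(\cos\gamma,0,-\sin\gamma)$. Then $\mathbf n_-=\boldsymbol\zeta\cos2\gamma-\boldsymbol\xi\sin2\gamma$. Up to a constant, the on-site Hamiltonian is

$$
\kappa(S^\zeta)^2-\big(t+\tfrac\kappa2\big)S^\zeta-\tfrac d2\sin2\gamma\,\big(\{S^\zeta,S^\xi\}-S^\xi\big).
$$

The last bracket annihilates $|1\rangle$, so $|1\rangle$ is an eigenstate. Subtract its energy and call the result $v$. On the span of $|0\rangle$ and $|{-1}\rangle$,

$$
v=\begin{pmatrix}t-\kappa/2&d\sin2\gamma/\sqrt2\\ d\sin2\gamma/\sqrt2&2t+\kappa\end{pmatrix}.
$$

Set $t=t_s$. Since $R^2-(J+\kappa/2)^2=\frac14d^2\sin^22\gamma>0$, the eigenvalues are $4J$ and $w=5J+3R+\kappa/2>4J$. Let $\chi$ be the normalized eigenvector with eigenvalue $4J$.

Up to a constant, $\mathcal H=\sum_jB_j$, where

$$
B_j=J(\mathbf S_j\cdot\mathbf S_{j+1}-1)+V,\qquad V=\tfrac12(v_j+v_{j+1}).
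$$

We show that $B_j\ge0$. It commutes with the exchange of its two spins. On antisymmetric states $B_j=V-2J$, with eigenvalues $0$, $w/2-2J$ and $w/2$. The zero mode is $|\chi,1\rangle-|1,\chi\rangle$.

On symmetric states $B_j=V-J|\Omega\rangle\langle\Omega|$, where $\Omega=|1,-1\rangle+|{-1},1\rangle-|0,0\rangle$. This operator annihilates $|1,1\rangle$. On the orthogonal complement it is positive if $J\langle\Omega|V^{-1}|\Omega\rangle<1$. We have

$$
J\langle\Omega|V^{-1}|\Omega\rangle=4J\langle-1|v^{-1}|{-1}\rangle+J\langle0,0|V^{-1}|0,0\rangle\le\frac{t_s-\kappa/2}{w}+\frac14 .
$$

The right side is below 1 when $3J+5R+7\kappa/2>0$. This holds because $R>J+\kappa/2$ and $\kappa\ge-4J/3$. Hence $B_j\ge0$, and the polarized state is a ground state.

Let $\Phi_q=N^{-1/2}\sum_je^{iqj}|\chi\text{ at }j\rangle$, with all other sites in $|1\rangle$. On each bond only the symmetric combination of $|\chi,1\rangle$ and $|1,\chi\rangle$ costs energy. Its weight is $(1+\cos q)/N$ and its mean energy is at most $2J$. Summing over bonds proves the dispersion bound. The choices $q=\pi$ and $q=\pi+2\pi/N$ give Eq. (13).

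Finally, changing $t$ adds $(t-t_s)\sum_j(1-S_j^\zeta)$ and a constant. For $t>t_s$ this gives uniqueness and the stated gap. For $t<t_s$ it lowers the energy of $\Phi_\pi$ below that of the polarized state. ∎

An Ising transition has $\delta_N\propto1/N$. The bound (13) is instead characteristic of the saturation of an axially symmetric chain.

## IV. Field theory for arbitrary orientation

### A. Existing models

#### 1. The Ginzburg–Landau model

In the model of Refs. [4,5], the staggered field $\mathbf A$ has the quadratic potential

$$
U_2=\sum_\mu\Big[m_\mu A_\mu^2-\frac{(\mathbf h\times\mathbf A)_\mu^2}{\tilde m_\mu}\Big].
$$

Introduce $\varphi_\mu=\tilde m_\mu^{1/2}A_\mu$, $\varepsilon_\mu=m_\mu/\tilde m_\mu$, and $k_x=h_x/(\tilde m_y\tilde m_z)^{1/2}$ with its cyclic permutations. Then

$$
U_2=\boldsymbol\varphi\cdot\varepsilon\boldsymbol\varphi-|\mathbf k\times\boldsymbol\varphi|^2 .
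$$

A zero mode of this form obeys Maxwell's equation in a crystal of permittivity $\varepsilon$.

Let $\Pi$ project onto the plane normal to $\mathbf k$. Positivity of $U_2$ is lost when $k^{-2}$ reaches the largest eigenvalue of $\varepsilon^{-1/2}\Pi\varepsilon^{-1/2}$, which equals that of $\Pi\varepsilon^{-1}\Pi$. For $\varepsilon_x<\varepsilon_y<\varepsilon_z$, Eq. (3) gives the critical field for every orientation:

$$
\frac2{k_c^2}=\frac1{\varepsilon_x}+\frac1{\varepsilon_z}+\Big(\frac1{\varepsilon_x}-\frac1{\varepsilon_z}\Big)\cos(\vartheta_+-\vartheta_-).\tag{14}
$$

The angles are those between $\mathbf k$ and the optic axes of $\varepsilon^{-1}$.

This is the inner sheet of Fresnel's surface. Two polarizations become unstable together at its four conical points, where $k^2=\varepsilon_y$ and

$$
h_y=0,\qquad h_x^2=\tilde m_ym_z\frac{\varepsilon_y-\varepsilon_x}{\varepsilon_z-\varepsilon_x},\qquad h_z^2=\tilde m_ym_x\frac{\varepsilon_z-\varepsilon_y}{\varepsilon_z-\varepsilon_x}.\tag{15}
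$$

For fields in the $(x,z)$ plane, the soft mode lies in that plane on the $z$ side of a conical point, and along $y$ on the $x$ side. The Mitra–Halperin choice $\tilde m_\mu=m_\mu$ is the degenerate case with no birefringence.

#### 2. The Majorana model

Tsvelik's theory [3,6] has three Majorana fields with masses $0<\Delta_x<\Delta_y<\Delta_z$. It describes the upper modes of NDMAP poorly [4], but it captures the critical fluctuations of the lowest mode. Without interactions its single-particle Hamiltonian is

$$
M=p\,\tau_z+\hat\Delta\,\tau_y+Z,\qquad Z_{\mu\nu}=i\epsilon_{\mu\nu\lambda}h_\lambda .
$$

Here $p$ is momentum times velocity, $\hat\Delta=\mathrm{diag}(\Delta_\mu)$, and the Pauli matrices act on right and left movers. Since $\tau_yM^*\tau_y=-M$, the eigenvalues are $\pm\omega_{1,2,3}(p)$. Define

$$
h_*^2=\Delta_y(\Delta_x+\Delta_z)-\Delta_x\Delta_z,\qquad\Delta_*=\Delta_x-\Delta_y+\Delta_z,\qquad f=\Delta_x\Delta_y\Delta_z-\sum_\mu\Delta_\mu h_\mu^2 .
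$$

**Theorem 5.** *For every $\mathbf h$,*

$$
(\omega_1\omega_2\omega_3)^2=p^2(p^2-h^2+h_*^2)^2+(\Delta_*p^2+f)^2+4(\Delta_y-\Delta_x)(\Delta_z-\Delta_y)h_y^2p^2.\tag{16}
$$

*The spectrum is gapped except on the critical ellipsoid $f=0$ and on the four arcs*

$$
h_y=0,\qquad\frac{h_x^2}{\Delta_y-\Delta_x}-\frac{h_z^2}{\Delta_z-\Delta_y}=\Delta_x+\Delta_z,\qquad h>h_* .\tag{17}
$$

*On these arcs exactly one branch vanishes, linearly, at $p=\pm p_F$, where $p_F^2=h^2-h_*^2$.*

*Proof.* First let $h_y=0$, and label states by flavor and by the eigenvalue of $\tau_x$. Then $M$ connects the triple $(x+,y-,z+)$ only to $(x-,y+,z-)$. The connecting block $\mathsf C$ is tridiagonal, and

$$
\begin{aligned}
\det\mathsf C&=(p+i\Delta_x)(p-i\Delta_y)(p+i\Delta_z)-h_x^2(p+i\Delta_x)-h_z^2(p+i\Delta_z)\\
&=p(p^2-h^2+h_*^2)+i(\Delta_*p^2+f).
\end{aligned}
$$

Expanding $-\det M=|\det\mathsf C|^2$ gives

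$$
p^6+\Big(\sum_\mu\Delta_\mu^2-2h^2\Big)p^4+\Big[h^4+\sum_{\rm cyc}\big(\Delta_x^2\Delta_y^2-2h_z^2(\Delta_z^2+\Delta_x\Delta_y)\big)\Big]p^2+f^2.\tag{18}
$$

This expression is symmetric in the axes, and their ordering was not used. It therefore holds on all three coordinate planes.

For general $\mathbf h$, $\det M$ is a homogeneous polynomial of degree six in $p$, $\Delta_\mu$ and $h_\mu$. Changing the sign of one flavor reverses two components of $\mathbf h$, and $M\to\tau_zM^T\tau_z$ reverses all three. Hence $\det M$ is even in each $h_\mu$. The only monomial invisible on the coordinate planes is then $h_x^2h_y^2h_z^2$. Its coefficient vanishes because $\det Z=0$.

Thus Eq. (18) holds for all $\mathbf h$, and regrouping it gives Eq. (16). A zero mode requires each of the three nonnegative terms in Eq. (16) to vanish. For $p=0$ this means $f=0$. For $p\ne0$ it means $h_y=0$, $p^2=h^2-h_*^2$ and $\Delta_*p^2+f=0$, which is Eq. (17). Elsewhere the gap is positive, since all $\omega_n$ grow at large $|p|$.

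On the arcs, $\det\mathsf C=(p^2-p_F^2)(p+i\Delta_*)$. Its real zeros are simple, so exactly one singular value of $\mathsf C$ vanishes there, and it does so linearly. ∎

The low-energy theory on the arcs is one massless Dirac fermion with an incommensurate Fermi momentum, as in the axially symmetric chain. The arcs leave the critical ellipsoid at

$$
h_x^2=\Delta_z^2\,\frac{\Delta_y-\Delta_x}{\Delta_z-\Delta_x},\qquad h_z^2=\Delta_x^2\,\frac{\Delta_z-\Delta_y}{\Delta_z-\Delta_x}.\tag{19}
$$

At these points $p_F=0$ and the soft mode is quadratic.

### B. Magnon interactions

This subsection relies on the standard bosonized description of the magnetized chain [2,6] and assumes weak anisotropy. For the isotropic chain, with spin components referred to the field direction, $S_j^+\sim(-1)^je^{i\Theta}$. The operator $e^{in\Theta}$ has dimension $n^2/4K$. Published numerical results put $K$ between 1 and about 1.5 over the whole magnetized range [20].

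Translation shifts $\Theta$ by $\pi$, so only even $n$ can appear in the Hamiltonian, whatever the orientation. At incommensurate magnetization the exponentials of the dual field oscillate and drop out. Terms containing one derivative of $\Theta$ times $e^{2i\Theta}$ are total derivatives. The operator $e^{4i\Theta}$ has dimension $4/K>2$ and is irrelevant.

The only relevant perturbation that can open a gap is thus $\lambda e^{2i\Theta}+\text{h.c.}$, of dimension $1/K$. The coupling $\lambda$ is one complex number, and the field direction supplies two real parameters with which to cancel it.

To first order, $\lambda$ is proportional to the part of the anisotropy that changes the spin along the field by two. This is the traceless part of $D$ restricted to the transverse plane. By Eq. (3), $|\lambda|\propto d\sin\vartheta_+\sin\vartheta_-$. Scaling then gives the reopened gap and the ordered moment:

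$$
\Delta\propto(d\sin\vartheta_+\sin\vartheta_-)^{K/(2K-1)},\qquad L/N\propto(d\sin\vartheta_+\sin\vartheta_-)^{1/(8K-4)}.\tag{20}
$$

For $\mathbf h\parallel z$ this reduces to the known sine-Gordon scaling [2,6].

The four zeros of $\lambda$ are simple, so higher orders in $d$ displace them without removing them. As the field strength varies, they trace out lines of Luttinger liquid. On a circuit around one line, the phase of $\lambda$ advances by $2\pi$ and the two Néel states are exchanged. This realizes a diabolical critical line [12] with the applied field as the only control parameter.

### C. Inter-chain interactions

Theorems 1–3 extend to a periodic bipartite array of equivalent chains with antiferromagnetic Heisenberg coupling. One takes $N$ to be the number of spins, staggers $L_e$ over the two sublattices, and enlarges $\Lambda$. The proofs are otherwise unchanged. This covers a $(b,c)$ layer of NDMAP, whose coupling to neighboring layers is undetectably small [4].

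The Luttinger liquid itself is one-dimensional. Inter-chain coupling is expected to order it at the lowest temperatures, and the reorientation may then become first order. The theorems allow this, since four coexisting ordered states also give $\delta_N\to0$.

### D. Comparison with experiment

In NDMAP $y$ is the $b$ axis, and the local $z$ axes of the two chain families are tilted by $\pm16^\circ$ from $c$ in the $(a,c)$ plane. Both geometries analyzed in Ref. [4] thus lie in the $(x,z)$ plane.

The measured moment is along $a$ for $\mathbf H\parallel c$ [4] and along $b$ for $\mathbf H\parallel a$ [21]. These are exactly the two types of order in Theorem 3. Any Hamiltonian of the form (1) that reproduces both must close its gap as the field is carried from one geometry to the other in the $(a,c)$ plane.

The fitted constants of Ref. [4] are $m_\mu=(0.50,0.71,4.76)$ meV and $\tilde m_\mu=(0.35,0.38,0.71)$ meV. The zero-field gaps are $(0.42,0.52,1.9)$ meV. These give two estimates of the point where the gapless line leaves the critical surface:

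| Model | Angle from local $z$ | Field in meV | Field in T ($g=2.2$) | Angles from $c$ for the two families |
|---|---|---|---|---|
| Ginzburg–Landau, Eq. (15) | $43^\circ$ | 0.57 | 4.5 | $27^\circ$, $59^\circ$ |
| Majorana, Eq. (19) | $51^\circ$ | 0.64 | 5.0 | $35^\circ$, $67^\circ$ |

Rotating a field of about 7 T in the $(a,c)$ plane should therefore reveal two minima of the lowest excitation energy, one for each family. The estimated angles are rough, because $\Delta_y-\Delta_x=0.10(7)$ meV is poorly known.

The hyperbola (17) approaches $15^\circ$ at high field. To first order in the anisotropy, the same gaps give $\gamma\approx15^\circ$. With $d\approx0.25J$, the exact point (12) then lies at about $14^\circ$. These values suggest that the line crosses the $c$ axis, at $16^\circ$, at an intermediate field. The 14 T transition [7,8] is a natural candidate for this crossing, although the uncertainties are too large to predict its field.

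## V. Concluding remarks

The reopening of the gap in a Néel state cannot extend over all orientations of a biaxial Haldane chain. For the lattice Hamiltonian we have proved that the gapped Néel phase is cut by a connected set of fields, and that the gap closes between the two ordered states seen in NDMAP. We have also fixed the direction of the ordered moment on the principal axes and located a non-Ising saturation point exactly. In the Majorana theory the complete gapless set is known in closed form.

Three points remain unproved for the Hamiltonian (1). The Néel order assumed in Theorem 3 is taken from experiment, although the other theorems do not need it. The Luttinger character of the gapless lines rests on Theorem 5 and on bosonization. Their termination at the point of Theorem 4 is expected but not established.

With these qualifications, the lack of an axially symmetric geometry is no obstacle to a Luttinger liquid in the chains of NDMAP. The estimated fields are a few tesla, directed between the two orientations analyzed in Ref. [4].
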